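\documentclass[11pt,reqno,oneside]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\ch}{\mathrm{ch}}
\newenvironment{proof}{\noindent\emph{Proof.}}{$\Box$\medskip}

\title{{\bf Moments of real order and sharp tail probabilities \\ for root and nonequivalent ancestral configurations \\ under two species-tree models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $c_r$ be the number of root ancestral configurations of a gene tree and a species tree that share a random labeled topology with $n$ leaves. Under the uniform and Yule--Harding models, $c_r$ is known to be asymptotically lognormal. Its moments are known asymptotically for positive integer orders in the first model and for orders 1 and 2 in the second. We determine the moments of every real order $s$ in both models: $\E_n[c_r^s]\sim H(s)e^{n\lambda(s)}$, where $\lambda$ is analytic and strictly convex. Under the Yule--Harding model, $H$ is identically 1 and the relative error is exponentially small. We then find the tail probabilities of $c_r$ at $e^{nx}$, with relative error $O(1/n)$, for every $x$ in the interior of the range of possible growth rates. A local limit law holds throughout this range, in windows of relative length as small as $\exp(-n^{1/6})$, and the lognormal law is refined to an expansion with error $O(1/n)$. We prove the same results for the number of \emph{nonequivalent} root configurations, with one restriction: under the Yule--Harding model, we require $s>-1$, which leaves out the far lower tail. In particular, under both models the nonequivalent count is asymptotically lognormal, and we obtain its asymptotic mean and variance. This answers a question of Disanto, Fuchs, Paningbatan and Rosenberg.
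\end{abstract}

\begin{itemize}
\item {\bf Keywords:} analytic combinatorics, ancestral configurations, large deviations, random trees.
\item {\bf Mathematics subject classification:} 05A16 $\cdot$ 60C05 $\cdot$ 60F10 $\cdot$ 92D15
\item {\bf Running title:} Moments and tails of ancestral configurations
\end{itemize}

\section{Introduction}

When the lineages of a gene tree are followed backward in time through a species tree, the set of lineages that arrives at a species-tree node is called an ancestral configuration. The algorithm of \citet{Wu12} computes gene tree probabilities by a recursion over these sets, and it saves work by merging configurations that are equivalent under symmetries of the gene tree. Its cost therefore depends on the number of configurations and on the number of their equivalence classes. If the two trees have the same labeled topology, then both numbers are largest at the root, where we denote them by $c_r$ and $c_r^*$.

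\citet{DR17} showed that the maximum of $c_r$ over trees with $n$ leaves has exponential order $k_0\approx1.5028$, and they found the mean and variance of $c_r$ under the uniform model. A theorem of \citet{CJ18} supplies all positive integer moments in that model. Building on \citet{Wagner15}, \citet{DFPR22} proved that $c_r$ is asymptotically lognormal under the uniform and Yule--Harding models. They also obtained the Yule--Harding mean and variance, the latter by a computer-assisted argument. \citet{DFHPR24} gave corresponding results for the total number of configurations across all nodes. Less is known about $c_r^*$ \citep{DR19}, and \citet{DFPR22} asked for its distributional properties under the two models.

A lognormal limit describes only those trees for which $\log c_r$ is within $O(\sqrt n)$ of its mean. It does not give the probability that a tree is exponentially more or less costly than a typical one. Here, we describe the distribution across its range. For each model, we show that
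\[
\E_n[c_r^s]\sim H(s)\,e^{n\lambda(s)}\qquad\text{for every real } s,
\]
with $H\equiv1$ in the Yule--Harding case (Propositions \ref{pU} and \ref{pY}). The derivative $\lambda'$ maps $\mathbb{R}$ bijectively onto $(0,\log k_0)$. For $x=\lambda'(s)$ with $s>0$, we prove
\[
\PP_n[c_r\ge e^{nx}]=\frac{H(s)\,e^{-n[sx-\lambda(s)]}}{s\sqrt{2\pi n\lambda''(s)}}\,\big[1+O(1/n)\big],
\]
along with the analogous formula for the lower tail and a local version (Propositions \ref{pConvex} and \ref{pLocal}). We also identify the first correction to the lognormal law (Proposition \ref{pEdge}) and the real moments of the total number of configurations (Proposition \ref{pTotal}). The proofs treat $c_r$ and $c_r^*$ together and need no machine computation. For $c_r^*$ under the Yule--Harding model, they cover $s>-1$.

\section{Preliminaries}

Section \ref{sTrees} expresses the two models through weights on ordered trees. Section \ref{sConf} defines the two counts and gives their elementary properties. Earlier results and analytic tools are collected in Sections \ref{sKnown} and \ref{sTools}.

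\subsection{Trees and probability models}\label{sTrees}

The quantities we study depend only on the unlabeled topology of a tree, so we can work with ordered unlabeled topologies. Thus, a \emph{tree} is either a leaf $\bullet$ or an ordered pair $t=(t_L,t_R)$ of trees. Its size $|t|$ is its number of leaves, and $\ch(t)$ is its number of cherries $(\bullet,\bullet)$.

Put $\omega_n=1$ for the uniform model and $\omega_n=1/(n-1)$ for the Yule--Harding model, and define
\[
w(\bullet)=1,\qquad w(t)=\omega_{|t|}\,w(t_L)\,w(t_R),\qquad W_n=\sum_{|t|=n}w(t).
\]
In the uniform model, $W_n=\frac1n\binom{2n-2}{n-1}=4^{n-1}(\pi n^3)^{-1/2}[1+O(1/n)]$. In the Yule--Harding model, $W_n=1$. The probability $\PP_n[t]=w(t)/W_n$ induces the same distribution on unlabeled topologies as the corresponding model on labeled topologies \citep[Section 3]{DFPR22}. A Yule--Harding tree can also be grown from $\bullet$ by repeatedly splitting a uniformly chosen leaf.

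\subsection{Root configurations and their equivalence classes}\label{sConf}

For a gene tree and species tree with matching topology $t$, a \emph{root configuration} is a set of non-root nodes of $t$ that meets every root-to-leaf path exactly once. Deleting all nodes strictly below a configuration leaves a bifurcating tree. Its unordered unlabeled topology is the \emph{shape} of the configuration, and two configurations are \emph{equivalent} if they have the same shape \citep{Wu12,DR19}. We write $c_r(t)$ for the number of root configurations and $c_r^*(t)$ for the number of classes. For example, the balanced tree with four leaves has $c_r=4$ and $c_r^*=3$.

Throughout, \emph{$R$ denotes either $c_r$ or $c_r^*$, and $X=R+1$}. A statement that does not specify $R$ or the model applies to all four combinations.

Let $\mathcal S(t)$ consist of $\bullet$ and the shapes of the root configurations of $t$, and set $m(t,u)=|\mathcal S(t)\cap\mathcal S(u)|\geq1$. We have $X(\bullet)=1$ and
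\begin{equation}\label{eRec}
X(t)=\begin{cases}1+X(t_L)X(t_R)&\text{if }R=c_r,\\[2pt]
1+X(t_L)X(t_R)-\binom{m(t_L,t_R)}{2}&\text{if }R=c_r^*\end{cases}
\end{equation}
\citep[cf.][]{DR17,DR19}. For the second line, note that the shapes in $\mathcal S(t)$ other than $\bullet$ are the unordered pairs with one member from $\mathcal S(t_L)$ and one from $\mathcal S(t_R)$. A pair arises twice precisely when its members are distinct and both belong to the intersection. Define
\[
\theta(t)=\frac{X(t)}{X(t_L)X(t_R)},\qquad \beta(t,u)=e^{-|\log X(t)-\log X(u)|}.
\]

\begin{lemm}\label{lElem}
(i) $X((t,\bullet))=X((\bullet,t))=X(t)+1$ and $|t|\le X(t)\le2^{|t|-1}$.
(ii) For $|t|\geq 2$,
\[
1-\frac{\beta(t_L,t_R)}2\le\theta(t)\le1+\frac1{X(t_L)X(t_R)}.
\]
In particular, $\frac12\le\theta(t)\le2$ and $|\log\theta(t)|\le\beta(t_L,t_R)$.
(iii) $X(t)\ge(5/4)^{\ch(t)}$.
\end{lemm}

\begin{proof}
Let $a\le b$ be the values of $X$ on the two root subtrees. By Eq.~(\ref{eRec}),
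\[
1+ab-\tfrac12a(a-1)\le X(t)\le1+ab,
\]
which gives (ii). The left side exceeds $a+b$ by $(a-1)(b-1-a/2)\ge0$, and (i) follows by induction.

For (iii), put $\tilde X=(2X+1)/4\le X$. The same lower bound gives $\tilde X(t)-\tilde X(t_L)\tilde X(t_R)\ge[11+(4a-2)(b-a)]/16>0$. Moreover, $\tilde X$ equals $5/4$ on a cherry and increases when a leaf is attached at the root. By induction, $\tilde X(t)\ge(5/4)^{\ch(t)}$ for $|t|\ge2$.
\end{proof}

By (ii), the sequence $\frac12\max_{|t|=n}X(t)$ is supermultiplicative. Hence $k_{\max}=\lim_n\max_{|t|=n}X(t)^{1/n}$ exists. The minimum $X(t)=n$ is attained by caterpillars.

\subsection{Known results}\label{sKnown}

We list the earlier results with which ours should be compared.

\smallskip
(i) For $c_r$, we have $k_{\max}=k_0\approx1.5028$. Under the uniform model, $\E_n[c_r]\sim\sqrt{3/2}\,(4/3)^n$, and the variance has exponential order approximately $1.822$ \citep{DR17}.

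\smallskip
(ii) Under the uniform model, for each integer $p\ge1$ there are positive constants with $\E_n[c_r^p]=\gamma_p\tau_p^n[1+O(1/n)]$, and similarly for total configurations. This is a case of a theorem of \citet{CJ18} on subtrees of conditioned Galton--Watson trees.

\smallskip
(iii) The variable $\log c_r$ is asymptotically normal. Its mean and variance grow approximately as $0.272n$ and $0.034n$ under the uniform model, and as $0.351n$ and $0.008n$ under the Yule--Harding model. In the latter model, $\E_n[c_r]\sim k_e^n$ and $\V_n[c_r]\sim k_v^n$, with $k_e\approx1.425$ and $k_v\approx2.045$ \citep{Wagner15,DFPR22}.

\smallskip
(iv) For $c_r^*$, we have $3^{1/3}\le k_{\max}<1.503$, and the mean under the uniform model grows exponentially \citep{DR19}.

\subsection{Analytic tools}\label{sTools}

The letters $C$ and $\kappa$ denote large and small positive constants, which can change between occurrences. We use Pringsheim's theorem and singularity analysis \citep[Chapters IV and VI]{FS09}. In particular, if $V$ is analytic and bounded by $C$ in a disc of radius $(1+\kappa)|\rho|$, then
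\begin{equation}\label{eTransfer}
[z^n]\Big(-V(z)\sqrt{1-z/\rho}\Big)=\frac{\rho^{-n}}{2\sqrt{\pi n^3}}\,[V(\rho)+O(1/n)],
\end{equation}
uniformly in $V$ and $\rho$. We also use Esseen's inequality \citep[Chapter V]{Petrov75}. Let $F_1$ be a distribution function, and let $F_2$ have bounded variation, a bounded derivative, and the same limits at $\pm\infty$. If $f_1,f_2$ are their Fourier--Stieltjes transforms, then for all $T>0$,
\begin{equation}\label{eEsseen}
\sup|F_1-F_2|\le C\int_{-T}^T\frac{|f_1(y)-f_2(y)|}{|y|}\,dy+\frac{C\sup|F_2'|}{T},
\end{equation}
where $C$ is absolute.

\section{A recurrence for moments of arbitrary order}\label{sRec}

For an integer $s\geq1$, the $s$th power of $1+X(t_L)X(t_R)$ expands into finitely many products, and the earlier moment calculations rest on this expansion. It is unavailable for other orders and for $c_r^*$. We instead view $\log X$ as an additive parameter with toll $\log\theta$, as in \citet{Wagner15} and \citet{DFPR22}, and we show that the toll remains small when trees are reweighted by a power of $X$.

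For complex $s=\sigma+i\tau$, let
\[
a_n(s)=\sum_{|t|=n}w(t)X(t)^s,\qquad e_n(\sigma)=\sum_{|t|=n}w(t)X(t)^\sigma|\log\theta(t)|,
\]
the second sum being defined for $n\ge2$. Let $\rho(\sigma)\in(0,\infty)$ be the radius of convergence of $\sum_n a_n(\sigma)z^n$. The function $-\log\rho(\sigma)$ is nondecreasing, and it is convex by H\"older's inequality. For $n\ge2$,
\begin{equation}\label{eMain}
a_n(s)=\omega_n\sum_{j=1}^{n-1}a_j(s)a_{n-j}(s)+d_n(s),\qquad d_n(s)=\sum_{|t|=n}w(t)X(t)^s\big[1-\theta(t)^{-s}\big].
\end{equation}
Because $\frac12\le\theta\le2$ and $X/2\le R\le X$, we have
\begin{equation}\label{eErr}
|d_n(s)|\le2^{|\sigma|}|s|\,e_n(\sigma),\qquad \big|W_n\E_n[R^s]-a_n(s)\big|\le2^{|\sigma-1|}|s|\,a_n(\sigma-1).
\end{equation}

We call a real number $\sigma$ \emph{regular} if $e_n(\sigma)+a_n(\sigma-1)=O(r^{-n})$ for some $r>\rho(\sigma)$. Changing $\sigma$ by $\eta$ changes these sums by a factor of at most $2^{|\eta|n}$. Hence, at a regular point $\sigma_0$, both left sides in Eq.~(\ref{eErr}) are $O(r^{-n})$ for some $r>\rho(\sigma_0)$, uniformly for $s$ in a complex neighborhood of $\sigma_0$.

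For $R=c_r^*$, regularity requires that the two root subtrees have few shapes in common. To measure this, define the \emph{overlap} of two trees and its weighted sum by
\[
\alpha(u,t)=\frac{m(u,t)}{\sqrt{X(u)X(t)}}\le\sqrt{\beta(u,t)},\qquad g_n(\sigma)=\sup_u\sum_{|t|=n}w(t)X(t)^\sigma\alpha(u,t).
\]
The supremum is over trees of all sizes. A common shape other than $\bullet$ can match the root subtrees of $u$ with those of $t$ in two ways. Thus,
\begin{equation}\label{eOverlap}
\alpha(u,t)\le X(t)^{-1/2}+\frac{\alpha(u_L,t_L)\alpha(u_R,t_R)+\alpha(u_R,t_L)\alpha(u_L,t_R)}{\sqrt{\theta(u)\theta(t)}},
\end{equation}
where the fraction is omitted if $u$ or $t$ is a leaf.

\begin{lemm}\label{lCrit}
Suppose that $\rho$ is strictly decreasing. If $R=c_r$, then every $\sigma$ is regular. If $R=c_r^*$, then $\sigma$ is regular provided that $g_n(\sigma)=O(r^{-n})$ for some $r>\rho(\sigma)$.
\end{lemm}

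\begin{proof}
The bound on $a_n(\sigma-1)$ follows from $\rho(\sigma-1)>\rho(\sigma)$. For $c_r$, we have $|\log\theta|\le2/X$, so $e_n(\sigma)\le2a_n(\sigma-1)$.

For $c_r^*$, Eq.~(\ref{eRec}) gives $1-\alpha^2/2\le\theta(t)\le1+\alpha^2$ with $\alpha=\alpha(t_L,t_R)\leq1$, so $|\log\theta(t)|\le\alpha$. Summing first over the larger root subtree,
\[
e_n(\sigma)\le2^{|\sigma|+1}\sum_{n/2\le j<n}g_j(\sigma)a_{n-j}(\sigma)=O\big(n(rr')^{-n/2}\big)
\]
for every $r'<\rho(\sigma)$. It remains to choose $r'$ with $rr'>\rho(\sigma)^2$.
\end{proof}

\section{Moments under the uniform distribution}

In this section, $w\equiv1$ and $A(z,s)=\sum_{n\geq1}a_n(s)z^n$. Both hypotheses of Lemma \ref{lCrit} will follow from a comparison lemma for quadratic recurrences.

\begin{lemm}\label{lComp}
Let $\rho>0$ and $b_n\ge0$, with $\sum_{n\geq1}b_n\rho^n<\frac12$. Suppose that for $n\geq2$,
\[
b_n\le2\sum_{1\le j\le n/2}M(j,n)\,b_jb_{n-j}+f_n,
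\]
where $0\le M(j,n)\le M_0$, $\limsup_nM(j,n)\le1$ for each $j$, and $0\leq f_n=O(r_1^{-n})$ for some $r_1>\rho$. Then $b_n=O(r^{-n})$ for some $r>\rho$.
\end{lemm}

\begin{proof}
Choose $q$ with $2\sum b_n\rho^n<q<1$, and put $\varepsilon=(1-q)/(4M_0)$. Taking first $m$ and then $N_0>2m$ large, we can arrange that
\[
\sum_{m<n\le N_0}b_nr^n+\sum_{n>N_0}f_nr^n<\frac{(1-q)\varepsilon}2,\qquad 2\sum_{j\le m}\Big[\sup_{n>N_0}M(j,n)\Big]b_jr^j<q
\]
at $r=\rho$. By continuity, both inequalities hold at some $r>\rho$. Put $S_N=\sum_{m<n\le N}b_nr^n$. Separating the terms with $j\le m$ from those with $j>m$ gives, for $N>N_0$,
\[
S_N\le\tfrac12(1-q)\varepsilon+qS_{N-1}+2M_0S_{N-1}^2.
\]
By induction, $S_N\le\varepsilon$ for all $N$.
\end{proof}

\begin{lemm}\label{lUreg}
Under the uniform model, every real $\sigma$ is regular and satisfies $A(\rho(\sigma),\sigma)\le\frac12$.
\end{lemm}

\begin{proof}
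We omit the argument $\sigma$ where possible. By Lemma \ref{lElem}, $\theta(t)\to1$ uniformly as $|t|\to\infty$ if one root subtree has bounded size.

Suppose $A(r)>\frac12$ for some $r<\rho$. Choose $m$ and $\varepsilon>0$ with $2(1-\varepsilon)\sum_{j\le m}a_jr^j\ge1$. For large $n$, we have $a_n\ge2(1-\varepsilon)\sum_{j\le m}a_ja_{n-j}$. By induction, $a_nr^n$ is bounded away from 0, contradicting $r<\rho$. Hence $A(\rho)\le\frac12$. For $\sigma'<\sigma$, Lemma \ref{lComp} now applies to $b_n=a_n(\sigma')$ with $f_n=0$. It gives $\rho(\sigma')>\rho(\sigma)$.

By Lemma \ref{lCrit}, it remains to apply Lemma \ref{lComp} to $b_n=g_n>0$ when $R=c_r^*$. Clearly $g_n\le a_n$. On trees of size 5, $X$ takes both values 5 and 6, so every $u$ has overlap at most $\sqrt{5/6}$ with some tree of that size. Thus $g_5<a_5$ and $\sum g_n\rho^n<\frac12$.

Put $f_n=\sqrt n\,a_n(\sigma-\frac12)$. If $X(u)\le n$, then $\alpha(u,t)\le\sqrt{n/X(t)}$, and the sum in the definition of $g_n$ is at most $f_n$.

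Now let $X(u)>n$. We can assume $X(u_L)\le X(u_R)$, so that $X(u_R)\ge\sqrt{n/2}$. The first term of Eq.~(\ref{eOverlap}) contributes at most $f_n$. For the second, we can restrict to $|t_L|=j\le n/2$ at the cost of a factor 2. Each $j$ contributes at most $2^{|\sigma|+2}g_jg_{n-j}$. Moreover, $\theta(u)^{-1/2}\le1+X(u_L)/X(u_R)$ and $\alpha(u_L,t_L)\le\sqrt{2^j/X(u_L)}$, so
\[
\frac{\alpha(u_L,t_L)}{\sqrt{\theta(u)}}\le\alpha(u_L,t_L)+\sqrt{\frac{2^j}{X(u_R)}},\qquad \alpha(u_R,t_L)\le\sqrt{\frac{2^j}{X(u_R)}}.
\]
For fixed $j$ and $n\to\infty$, we also have $\theta(t)\to1$. The contribution of $j$ is therefore at most $[g_j+o(1)]g_{n-j}$, uniformly in $u$. The hypotheses of Lemma \ref{lComp} are satisfied.
\end{proof}

Put $D(z,s)=z+\sum_{n\ge2}d_n(s)z^n$. We can now carry out the singularity analysis.

\begin{prop}\label{pU}
Under the uniform model, there are real-analytic functions $\lambda$ and $H>0$ on $\mathbb{R}$ such that
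\[
\E_n[R^s]=H(s)\,e^{n\lambda(s)}\,[1+O(1/n)],
\]
uniformly for $s$ in a complex neighborhood of any real point. The same estimate holds for $\E_n[X^s]$. For real $\sigma$, the number $\rho(\sigma)$ is the smallest positive solution of $D(z,\sigma)=\frac14$, and
\[
\lambda(\sigma)=-\log[4\rho(\sigma)],\qquad H(\sigma)=2\sqrt{\rho(\sigma)\,\partial_zD(\rho(\sigma),\sigma)}.
\]
\end{prop}

\begin{proof}
Eq.~(\ref{eMain}) says that $A=A^2+D$, or $(1-2A)^2=1-4D$. Fix $\sigma$ and write $\rho=\rho(\sigma)$. By regularity, $D$ is jointly analytic for $z$ in a disc of radius greater than $\rho$ and $s$ near $\sigma$.

First take $s=\sigma$. If $|z|\le\rho$ and $z\ne\rho$, then $\operatorname{Re}A(z)<A(\rho)\le\frac12$, so $1-4D(z)\ne0$. Let $k\ge0$ be the order of vanishing of $1-4D$ at $\rho$. For $0<r<\rho$, we have $1-2A(r)\ge2[A(\rho)-A(r)]\geq2(\rho-r)$, and hence $k\le2$. If $k$ were even, then $1-4D$ would have an analytic square root in a disc of radius greater than $\rho$, and $A$ would converge there. Thus $k=1$. In particular, $A(\rho)=\frac12$.

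By Rouch\'e's theorem and the implicit function theorem, there is $r>\rho$ such that for $s$ near $\sigma$, the function $1-4D(\cdot,s)$ has exactly one zero $\rho(s)$ in $|z|\le r$, and this zero is analytic in $s$. Therefore
\[
A(z,s)=\tfrac12-\tfrac12V(z,s)\sqrt{1-z/\rho(s)},
\]
with $V$ analytic and nonzero, and $V(\rho(s),s)^2=4\rho(s)\,\partial_zD(\rho(s),s)$. Apply Eq.~(\ref{eTransfer}) and divide by $W_n$ to obtain the estimate for $X$, with $H(s)=V(\rho(s),s)$. For real $s$, positivity of $a_n(s)$ shows that $H(s)>0$ and that the zero $\rho(s)$ is the radius of convergence. The local definitions of $\lambda$ and $H$ thus agree. Finally, Eq.~(\ref{eErr}) transfers the estimate to $R$.
\end{proof}

For example, if $R=c_r$ and $s=1$, then $d_n=W_n$ and $D=(1-\sqrt{1-4z})/2$. We find $\rho(1)=3/16$ and $H(1)=\sqrt{3/2}$, in agreement with Section \ref{sKnown}(i).

\section{Moments under the Yule--Harding distribution}

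Under the Yule--Harding model, both root subtrees are usually large, and Lemma \ref{lComp} does not apply. Following an idea of \citet{DFPR22}, we control small values of $X$ by counting cherries.

\begin{lemm}\label{lYmono}
Under the Yule--Harding model, $\rho$ is strictly decreasing on $\mathbb{R}$.
\end{lemm}

\begin{proof}
Grow the tree by splitting leaves. The number of cherries is unchanged when the chosen leaf lies in a cherry, and it increases by 1 otherwise. Let $0<\varepsilon\le\frac18$ and $n\ge4$. There are $\lfloor n/2\rfloor$ steps that start from at least $n/2$ leaves. If the final tree has at most $\varepsilon n$ cherries, then at least $n/4$ of these steps choose a cherry leaf while at most $\varepsilon n$ cherries are present. At each such step, this event has conditional probability at most $4\varepsilon$. Hence $\PP_n[\ch\le\varepsilon n]\le2^n(4\varepsilon)^{n/4}$.

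By Lemma \ref{lElem}(iii), for $\sigma<0$,
\[
a_n(\sigma)\le2^n(4\varepsilon)^{n/4}+(5/4)^{\sigma\varepsilon n}.
\]
As $\varepsilon$ is arbitrary, $-\log\rho(\sigma)\to-\infty$ when $\sigma\to-\infty$. A convex nondecreasing function with this property is strictly increasing.
\end{proof}

From now on, let
\[
J=\begin{cases}(-1,\infty)&\text{for $R=c_r^*$ under the Yule--Harding model},\\ \mathbb{R}&\text{in the other three cases}.\end{cases}
\]
Every $\sigma\in J$ is regular. For the Yule--Harding model, this follows from Lemmas \ref{lCrit} and \ref{lYmono}, together with the overlap estimate proved in the Appendix (Proposition \ref{pOverlap}).

As in \citet{FGM97} and \citet{DFPR22}, we linearize a Riccati equation. Let $G(z,s)=\sum_{n\ge2}(n-1)d_n(s)z^{n-2}$, and let $U(z,s)$ solve
\begin{equation}\label{eU}
U''+GU=0,\qquad U(0)=1,\quad U'(0)=-1,
\end{equation}
where derivatives are taken in $z$. Because this equation has no term in $U'$, we can show that its smallest zero is unique without locating it numerically.

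\begin{prop}\label{pY}
Under the Yule--Harding model, $\lambda=-\log\rho$ is real-analytic on $J$. Every point of $J$ has a complex neighborhood on which, uniformly and for some $\kappa>0$,
\[
\E_n[R^s]=e^{n\lambda(s)}\,[1+O(e^{-\kappa n})].
\]
The same estimate holds for $\E_n[X^s]$. For $\sigma\in J$, the number $\rho(\sigma)$ is the smallest positive zero of $U(\cdot,\sigma)$.
\end{prop}

\begin{proof}
Put $Y(z,s)=\sum_{n\geq1}a_n(s)z^{n-1}$. Eq.~(\ref{eMain}) gives $Y'=Y^2+G$ with $Y(0)=1$, so $Y=-U'/U$. Fix $\sigma\in J$ and write $\rho=\rho(\sigma)$. By regularity, $G$ and hence $U$ are jointly analytic for $z$ in a disc of radius greater than $\rho$ and $s$ near $\sigma$.

At a zero $\zeta$ of $U$, Eq.~(\ref{eU}) implies $U'(\zeta)\ne0$ and $U''(\zeta)=0$. Therefore
\begin{equation}\label{ePole}
Y(z)=\frac1{\zeta-z}+O(|z-\zeta|).
\end{equation}
Take $s=\sigma$. Then $U$ has no zero in $|z|<\rho$, and $U(\rho)=0$ by Pringsheim's theorem. If $\rho e^{i\phi}$ is also a zero, then Eq.~(\ref{ePole}) shows that $Y(r)-e^{i\phi}Y(re^{i\phi})\to0$ as $r\uparrow\rho$. But the real part of this difference is
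\[
\sum_{n\ge1}a_n(\sigma)r^{n-1}(1-\cos n\phi)\ge1-\cos\phi.
\]
Thus $\rho$ is the only zero in $|z|\le\rho$.

As in Proposition \ref{pU}, for some $r>\rho$ and all $s$ near $\sigma$, there is a single zero $\rho(s)$ in $|z|\le r$, and it is analytic in $s$. The function $Y(z,s)-1/[\rho(s)-z]$ is analytic and uniformly bounded on that disc. Cauchy's estimate gives $a_n(s)=\rho(s)^{-n}+O(r^{-n})$. For real $s$, this identifies $\rho(s)$ with the radius of convergence. Eq.~(\ref{eErr}) completes the proof.
\end{proof}

For $R=c_r$ and $s=1$, we have $G=(1-z)^{-2}$. Solving Eq.~(\ref{eU}) gives $\rho(1)=1-e^{-2\pi\sqrt3/9}$, the value $1/k_e$ found by \citet{DFPR22}. To treat both models together below, we set $H\equiv1$ in the Yule--Harding case.

\section{Tail probabilities and local laws under both distributions}

To pass from moments to probabilities, we need bounds for $a_n(\sigma+i\tau)$ away from the real axis. We obtain them by pairing trees that differ by a rotation at the root.

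Fix a compact interval $K\subset J$. In this section, estimates are uniform for $\sigma\in K$. Propositions \ref{pU} and \ref{pY}, regularity, and compactness give
\begin{equation}\label{eSize}
a_n(\sigma)\rho(\sigma)^n\asymp\begin{cases}n^{-3/2}&\text{(uniform)},\\1&\text{(Yule--Harding)},\end{cases}\qquad e_n(\sigma)+a_n(\sigma-1)\le Ce^{-\kappa n}a_n(\sigma),
\end{equation}
where $\asymp$ denotes equality up to bounded positive factors. Define the reweighted distribution $\PP_{n,\sigma}[t]=w(t)X(t)^\sigma/a_n(\sigma)$ on trees of size $n$, and put
\[
\varphi_n=\varphi_n(\sigma,\tau)=\frac{|a_n(\sigma+i\tau)|}{a_n(\sigma)}\le1,\qquad p_{n,j}=\frac{a_j(\sigma)a_{n-j}(\sigma)}{\sum_{k=1}^{n-1}a_k(\sigma)a_{n-k}(\sigma)}.
\]

\subsection{Cancellation in complex moments}

The first lemma shows that a little cancellation at moderate sizes forces strong cancellation at large sizes.

\begin{lemm}\label{lProp}
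Let $m\ge C$ and $0<\gamma\le1$. If $\varphi_n\le1-\gamma$ for $m\le n\le3m$, then for all $n\ge m$,
\[
\varphi_n\le\exp\Big(-\frac{\gamma n}{2m^2}\Big)+Cn(1+|\tau|)e^{-\kappa m}.
\]
\end{lemm}

\begin{proof}
Let $n>3m$. Eqs.~(\ref{eMain}), (\ref{eErr}) and (\ref{eSize}) give
\[
\varphi_n\le\sum_jp_{n,j}\varphi_j\varphi_{n-j}+\varepsilon,\qquad\varepsilon=C(1+|\tau|)e^{-\kappa m}.
\]
By Eq.~(\ref{eSize}), in both models, $q_n=\sum_{j=m}^{n-m}p_{n,j}\ge\kappa m^{-1/2}$.

Set $\psi_k=1$ for $k<m$ and $\psi_k=\exp[-\gamma(k+m^2)/(2m^2)]$ for $k\ge m$. Then $\varphi_k\le\psi_k$ for $k\le3m$. For $n>3m$, at most one of $j$ and $n-j$ is less than $m$. Hence, for $m$ large,
\[
\frac1{\psi_n}\sum_jp_{n,j}\psi_j\psi_{n-j}\le q_ne^{-\gamma/2}+(1-q_n)e^{\gamma/(2m)}\le1-\frac{q_n\gamma}4+\frac\gamma m\le1.
\]
Numbers in $[0,1]$ satisfy $\varphi\varphi'-\psi\psi'\le(\varphi-\psi)_++(\varphi'-\psi')_+$. Induction now yields $\varphi_n\le\psi_n+(n-1)\varepsilon$.
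\end{proof}

The next lemma supplies the initial cancellation. Write $\|y\|$ for the distance from $y$ to $2\pi\mathbb{Z}$.

\begin{lemm}\label{lRot}
Let $0<\delta\le1$, and let $\mathcal U$ be a set of trees of size $j$. Suppose that $X(u)\le b$ and $\|\tau\log(1+1/X(u))\|\ge\delta$ for all $u\in\mathcal U$. If $n\ge2j+2$ and $n\ge C\log(2+b|\tau|/\delta)$, then
\[
\varphi_n\le1-\kappa\,\delta^2n^{-2}\,\PP_{j,\sigma}[\mathcal U].
\]
\end{lemm}

\begin{proof}
Put $k=n-1-j\ge n/2$. By Eq.~(\ref{eSize}) and Markov's inequality applied to $1/X$, the trees $v$ of size $k$ with $X(v)\ge\kappa e^{\kappa n}$ have $\PP_{k,\sigma}$-probability at least $\frac12$. For each such $v$ and each $u\in\mathcal U$, pair
\[
t=((u,\bullet),v)\qquad\text{with}\qquad t'=(u,(\bullet,v)).
\]
The pairs are disjoint, as the left subtrees have sizes $j+1$ and $j$. By Lemma \ref{lElem},
\[
\log\frac{X(t)}{X(t')}=\log\frac{\theta(t)\,[X(u)+1]X(v)}{\theta(t')\,X(u)[X(v)+1]}=\log\Big(1+\frac1{X(u)}\Big)+O\Big(\frac b{X(v)}\Big).
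\]
The terms of $a_n(\sigma+i\tau)$ belonging to $t$ and $t'$ thus have arguments that differ by an angle $\phi$ with $\|\phi\|\ge\delta/2$. Each has modulus at least $\kappa\,\omega_n^2w(u)w(v)X(u)^\sigma X(v)^\sigma$.

For $y\ge y'>0$, we have $|y+y'e^{i\phi}|\le y+y'-2y'[1-|\cos(\phi/2)|]$. Summing over the pairs gives
\[
a_n(\sigma)-|a_n(\sigma+i\tau)|\ge\kappa\,\delta^2\omega_n^2\,a_j(\sigma)a_k(\sigma)\,\PP_{j,\sigma}[\mathcal U].
\]
By Eq.~(\ref{eSize}), $\omega_n^2a_j(\sigma)a_k(\sigma)\ge\kappa n^{-2}a_n(\sigma)$ in both models.
\end{proof}

We first apply the lemma with $\mathcal U$ consisting of a leaf or a cherry, for which $1+1/X$ equals $2$ or $\frac32$. The ratio $\log2/\log\frac32$ is irrational. Hence, for each $T>0$, the quotient $\max\{\|\tau\log2\|,\|\tau\log\frac32\|\}/|\tau|$ is bounded away from 0 on $0<|\tau|\le T$. It follows that
\begin{equation}\label{eBounded}
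\varphi_n\le1-\kappa_T\,\tau^2n^{-2}\qquad\text{for }|\tau|\le T\text{ and }n\ge C_T.
\end{equation}

\subsection{The exponential growth of the moments}

We now establish the properties of $\lambda$ that determine the range of the limit laws.

\begin{prop}\label{pConvex}
(i) We have $\lambda'>0$ and $\lambda''>0$ on $J$. In particular, $\V_n[R]\sim H(2)e^{n\lambda(2)}$.
(ii) As $\sigma\to\infty$, $\lambda'(\sigma)\to\log k_{\max}$. If $J=\mathbb{R}$, then $\lambda'$ is a bijection from $\mathbb{R}$ onto $(0,\log k_{\max})$.
(iii) In each model and for every $\sigma>0$, the value $\lambda(\sigma)$ is strictly smaller for $c_r^*$ than for $c_r$.
\end{prop}

\begin{proof}
(i) As $\lambda$ is convex and strictly increasing, $\lambda'>0$ and $\lambda''\ge0$. Suppose $\lambda''(\sigma)=0$. Then $\operatorname{Re}\lambda(\sigma+i\tau)=\lambda(\sigma)+O(\tau^4)$, so $\varphi_n(\sigma,n^{-1/3})\to1$ by Propositions \ref{pU} and \ref{pY}. However, Eq.~(\ref{eBounded}) allows us to apply Lemma \ref{lProp} with $\tau=n^{-1/3}$, $m=\lceil\log^2n\rceil$ and $\gamma=\kappa\tau^2/m^2$. We obtain
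\[
\varphi_n(\sigma,n^{-1/3})\le\exp(-\kappa n^{1/3}/m^4)+Cne^{-\kappa m}\to0,
\]
a contradiction. As $\lambda(0)=0$, strict convexity gives $\lambda(2)>2\lambda(1)$, and the variance formula follows.

(ii) By convexity, $\lambda'(\sigma)$ and $\lambda(\sigma)/\sigma$ have the same limits at $\pm\infty$. Fix a tree $u$ of size $m$, and let $t_0=u$ and $t_{h+1}=(t_h,t_h)$. By Lemma \ref{lElem},
\[
[X(u)/2]^{2^h}\le X(t_h)\le[2X(u)]^{2^h}.
\]
The probability of $t_h$ is at least $\exp(-C_u2^h)$. For the uniform model, this follows from $W_n\leq4^n$. For the Yule--Harding model, it follows from $w(t_h)\ge w(u)^{2^h}\prod_{k=1}^h(2^km)^{-2^{h-k}}$. Therefore, for $\sigma>0$,
\[
\frac{\sigma\log[X(u)/2]-C_u}m\le\lambda(\sigma)\le\sigma\log k_{\max}.
\]
Choose $u$ to maximize $X$, divide by $\sigma$, and let first $\sigma$ and then $m$ tend to infinity. This proves the first claim. For $\sigma<0$, a caterpillar $u$ gives $\lambda(\sigma)\ge[\sigma\log(2m)-C_u]/m$. If $J=\mathbb{R}$, then $0\le\lambda'(-\infty)\le\log(2m)/m$ for every $m$, proving the second.

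(iii) Mark the quantities belonging to $c_r^*$ with a star. We have $a_n^*(\sigma)\le a_n(\sigma)$, strictly for $n=4$. In the uniform model, $\sum a_n^*\rho^n<\frac12$, and Lemma \ref{lComp} gives $\rho^*>\rho$. In the Yule--Harding model, if $\rho^*=\rho$, then Eq.~(\ref{ePole}) gives $Y(r)-Y^*(r)\to0$ as $r\uparrow\rho$. This contradicts $Y(r)-Y^*(r)\ge(a_4-a_4^*)r^3$.
\end{proof}

\subsection{Local law and tail probabilities}

With $\lambda''>0$ in hand, we can use Lemma \ref{lRot} at high frequencies by choosing trees $u$ with $X(u)$ comparable to $|\tau|$.

\begin{lemm}\label{lHigh}
Fix $\delta>0$ and put $\ell=n^{1/6}$. For large $n$, we have $\varphi_n\le e^{-5\ell}$ whenever $\sigma\in K$ and $\delta\le|\tau|\le e^{4\ell}$.
\end{lemm}

\begin{proof}
By Propositions \ref{pU} and \ref{pY}, for large $j$ the function $\log\E_j[X^s]-j\lambda(s)$ is analytic and uniformly bounded near $K$. Thus, for small $\tau$,
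\[
a_j(\sigma+i\tau)/a_j(\sigma)=\exp\big\{j[\lambda(\sigma+i\tau)-\lambda(\sigma)]+O(|\tau|)\big\}.
\]
Under $\PP_{j,\sigma}$, the characteristic function of $[\log X-j\lambda'(\sigma)]/\sqrt{j\lambda''(\sigma)}$ therefore differs from $e^{-y^2/2}$ by $O(j^{-1/2}(|y|+|y|^3)e^{-y^2/4})$ for $|y|\le\kappa\sqrt j$. By Eq.~(\ref{eEsseen}), its distribution function is within $O(j^{-1/2})$ of the standard normal one; this is the quasi-powers argument of \citet{Hwang98}. Hence there is a constant $B_0$ such that, for large $j$,
\begin{equation}\label{eWindow}
\PP_{j,\sigma}\big[\,j\lambda'(\sigma)<\log X\le j\lambda'(\sigma)+B_0\,\big]\ge j^{-1/2}.
\end{equation}

Let $|\tau|$ exceed a large constant $T$. Take $j=\lceil\log|\tau|/\lambda'(\sigma)\rceil$, and let $\mathcal U$ be the event in Eq.~(\ref{eWindow}). On $\mathcal U$, we have $|\tau|\le X\le C|\tau|$, and so $\kappa\le|\tau|\log(1+1/X)\le1$. Lemma \ref{lRot} gives
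\[
\varphi_k\le1-\kappa k^{-5/2}\qquad\text{for }k\ge C\log(2+|\tau|).
\]
By Eq.~(\ref{eBounded}), the same bound holds for $\delta\le|\tau|\le T$, with constants depending on $\delta$.

Apply Lemma \ref{lProp} with $m=\lceil C'\ell\rceil$ and $\gamma=\kappa m^{-5/2}$, where $C'$ is sufficiently large. Its first term is at most $\exp(-\kappa n^{1/4})$, and its second is $o(e^{-5\ell})$.
\end{proof}

We can now prove our main distributional result. The remaining step is the classical method of exponential reweighting and Fourier inversion \citep{BR60,CS93}.

\begin{prop}\label{pLocal}
Let $K\subset J$ be a compact interval. For $\sigma\in K$, put $x=\lambda'(\sigma)$ and
\[
\Pi_n(x)=\frac{H(\sigma)\,e^{-n[\sigma x-\lambda(\sigma)]}}{\sqrt{2\pi n\lambda''(\sigma)}}.
\]
(i) Uniformly for $\sigma\in K$ and $\exp(-n^{1/6})\le h\le1$,
\[
\PP_n\big[e^{nx}\le R\le e^{nx+h}\big]=[1+O(1/n)]\;\Pi_n(x)\int_0^he^{-\sigma y}\,dy.
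\]
(ii) If $K\subset(0,\infty)$, then $\PP_n[R\ge e^{nx}]=[1+O(1/n)]\,\Pi_n(x)/\sigma$. If $K\subset(-\infty,0)$, then $\PP_n[R\le e^{nx}]=[1+O(1/n)]\,\Pi_n(x)/|\sigma|$. Both estimates are uniform on $K$.
\end{prop}

\begin{proof}
Reweight $\PP_n$ by $R^\sigma/\E_n[R^\sigma]$, and write $\tilde\E$ for the resulting expectation. Put $L=\log R-nx$, $v=\lambda''(\sigma)$ and $\ell=n^{1/6}$. For any interval $I$,
\begin{equation}\label{eTilt}
\PP_n[L\in I]=\E_n[R^\sigma]\,e^{-n\sigma x}\;\tilde\E\big[e^{-\sigma L}\mathbf 1_{L\in I}\big].
\end{equation}
The reweighted characteristic function of $L$ is $f(\tau)=e^{-i\tau nx}\E_n[R^{\sigma+i\tau}]/\E_n[R^\sigma]$. For a small fixed $\delta$ and $|\tau|\le\delta$, Taylor expansion in Propositions \ref{pU} and \ref{pY} gives
\begin{equation}\label{eTaylor}
f(\tau)=e^{-nv\tau^2/2}\Big[1+i\tau\frac{H'(\sigma)}{H(\sigma)}-\frac{in\tau^3\lambda'''(\sigma)}6\Big]+O\Big((n^{-1}+\tau^2+n^2\tau^6)e^{-nv\tau^2/4}\Big).
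\end{equation}
For $\delta\le|\tau|\le e^{4\ell}$, Lemma \ref{lHigh} and Eqs.~(\ref{eErr}) and (\ref{eSize}) give $f(\tau)=O(e^{-5\ell})$.

Add to $L$ an independent centered normal variable with standard deviation $\varepsilon=e^{-3\ell}$. The sum has density
\[
g(y)=\frac1{2\pi}\int_{-\infty}^{\infty}e^{-i\tau y}f(\tau)e^{-\varepsilon^2\tau^2/2}\,d\tau.
\]
The region $|\tau|>\delta$ contributes $O(e^{-\ell})$, the Gaussian factor controlling $|\tau|>e^{4\ell}$. On $|\tau|\le\delta$, that factor is $1+O(\varepsilon^2)$. The remainder in Eq.~(\ref{eTaylor}) contributes $O(n^{-3/2})$. The two odd terms contribute $O(|y|n^{-3/2})$, because $e^{-i\tau y}=1+O(|\tau y|)$. Thus $\sup g=O(1)$, and uniformly for real $y$,
\begin{equation}\label{eDensity}
g(y)=\frac1{\sqrt{2\pi nv}}\Big[1+O\Big(\frac{1+y^2}n\Big)\Big].
\end{equation}

The added variable exceeds $e^{-2\ell}$ in absolute value with probability at most $e^{-2\ell}$. As $g$ is bounded, adding it changes the distribution function by $O(e^{-2\ell})$. In each case of the proposition, the function $e^{-\sigma y}\mathbf 1_{y\in I}$ has uniformly bounded variation. Integration by parts gives
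\[
\tilde\E\big[e^{-\sigma L}\mathbf 1_{L\in I}\big]=\int_Ie^{-\sigma y}g(y)\,dy+O(e^{-2\ell}).
\]
Insert Eq.~(\ref{eDensity}), with $I=[0,h]$, $[0,\infty)$ or $(-\infty,0]$. The last error is negligible because $h\ge e^{-\ell}$. Eq.~(\ref{eTilt}) and the formula for $\E_n[R^\sigma]$ complete the proof.
\end{proof}

By Proposition \ref{pConvex}(ii), the local law for $c_r$ applies to every $x\in(0,\log k_0)$ in both models. Larger growth rates than $\log k_0$ do not occur.

\subsection{Accuracy of the lognormal approximation}

At $\sigma=0$, the same estimates refine the lognormal law for $c_r$ and establish it for $c_r^*$. Let $\Phi$ be the standard normal distribution function.

\begin{prop}\label{pEdge}
For each $k\ge1$, the $k$th cumulant of $\log R$ is $n\lambda^{(k)}(0)+O(1)$. Under the Yule--Harding model, the error is $O(e^{-\kappa n})$. With $\varsigma=\lambda'''(0)/\lambda''(0)^{3/2}$, uniformly for real $y$,
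\[
\PP_n\bigg[\frac{\log R-\E_n[\log R]}{\sqrt{\V_n[\log R]}}\le y\bigg]=\Phi(y)+\frac{\varsigma\,(1-y^2)\,\Phi'(y)}{6\sqrt n}+O\Big(\frac1n\Big).
\]
In particular, the Kolmogorov distance to the normal distribution is $|\varsigma|/(6\sqrt{2\pi n})+O(1/n)$.
\end{prop}

\begin{proof}
Near $s=0$, the analytic function $\log\E_n[R^s]-n\lambda(s)$ is $O(1)$, and it is $O(e^{-\kappa n})$ under the Yule--Harding model. Cauchy's estimates give the cumulants.

For small $\delta$ and $|y|\le\delta\sqrt n$, it follows that the characteristic function of the standardized variable is
\[
e^{-y^2/2}\Big[1+\frac{\varsigma(iy)^3}{6\sqrt n}\Big]+O\Big(\frac{|y|^3+y^6}n\,e^{-y^2/4}\Big).
\]
The main term is the Fourier--Stieltjes transform of the stated approximation. For $\delta\sqrt n\le|y|\le n$, both transforms are $O(\exp(-n^{1/6}))$, by Lemma \ref{lHigh} and Eq.~(\ref{eErr}). Apply Eq.~(\ref{eEsseen}) with $T=n$.
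\end{proof}

\subsection{Total configurations}

Let $R_{\rm tot}(t)$ be the sum of $R$ over the subtrees rooted at the nodes of $t$. For $\sigma\in J$, define a random variable $\xi$ as follows. Under the Yule--Harding model, $\xi=0$. Under the uniform model, $\xi=1/X(u)$, where the tree $u$ is chosen with probability $2\rho(\sigma)^{|u|}X(u)^\sigma$. These probabilities sum to 1 because $A(\rho(\sigma),\sigma)=\frac12$. With independent copies $\xi_1,\xi_2,\ldots$, put $Q_\sigma=1+\xi_1+\xi_1\xi_2+\cdots$.

\begin{prop}\label{pTotal}
For every $\sigma\in J$, we have $\E_n[R_{\rm tot}^\sigma]\sim\E[Q_\sigma^\sigma]\,H(\sigma)\,e^{n\lambda(\sigma)}$, where $\E[Q_\sigma^\sigma]$ is finite. Under the Yule--Harding model, $\E_n[R_{\rm tot}^\sigma]\sim e^{n\lambda(\sigma)}$.
\end{prop}

\begin{proof}
Put $Q=R_{\rm tot}/X$, so that $\frac12\le Q(t)\le|t|$ for $|t|\ge2$. The ratio $\E_n[R_{\rm tot}^\sigma]/\E_n[X^\sigma]$ is the mean of $Q^\sigma$ under $\PP_{n,\sigma}$. If $t'$ and $t''$ are the smaller and larger root subtrees, then
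\[
Q(t)=1-\frac1{X(t)}+\frac1{\theta(t)}\Big[\frac{Q(t'')}{X(t')}+\frac{Q(t')}{X(t'')}\Big].
\]
By Eq.~(\ref{eSize}), reweighting $\PP_{n,\sigma}$ by $\theta^{-\sigma}$ changes it by $O(e^{-\kappa n})$ in total variation. After this change, $|t_L|=j$ has probability $p_{n,j}$, and given $j$, the root subtrees are independent with laws $\PP_{j,\sigma}$ and $\PP_{n-j,\sigma}$. Also, outside an event of exponentially small probability, $\theta(t)=1+O(e^{-\kappa n})$ and $X(t'')\ge e^{\kappa n}$. As $Q\le n$, for each $p\ge1$ we obtain a coupling in which
\begin{equation}\label{ePerp}
Q(t)=1+Q(t'')/X(t')+o(1)\quad\text{in }L^p,
\end{equation}
where, given $t'$, the tree $t''$ has law $\PP_{n-|t'|,\sigma}$.

By Propositions \ref{pU} and \ref{pY}, the probability that $t'=u$ tends to $2\rho^{|u|}X(u)^\sigma$ in the uniform model and to 0 in the Yule--Harding model. Thus $1/X(t')\to\xi$ in distribution. Since $\E[\xi^p]<1$, Eq.~(\ref{ePerp}) shows that the $L^p$ norms $q_n$ of $Q$ satisfy $q_n\le2+(1-\kappa)\max_{k<n}q_k$ for large $n$. They are therefore bounded. Iterating Eq.~(\ref{ePerp}) $k$ times leaves a remainder whose $L^1$ norm is asymptotically $O((1-\kappa)^k)$. Hence $Q\to Q_\sigma$ in distribution, and uniform integrability gives the result.
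\end{proof}

For $R=c_r$ and $\sigma=1$ in the uniform model, $\E[\xi]=2A(\frac3{16},0)=\frac12$. Thus $\E[Q_1]=2$, and we recover the constant $\sqrt6\approx2.449$ of \citet{DFHPR24}.

\section{Discussion}

We have shown that in each model, the functions $\lambda$ and $H$ determine the moments, tails and local probabilities of the number of root configurations, with or without the equivalence relation (Table \ref{tRes}). The constants found previously are particular values: the lognormal parameters are $\lambda'(0)$ and $\lambda''(0)$, and the mean and variance have exponential orders $e^{\lambda(1)}$ and $e^{\lambda(2)}$. Proposition \ref{pLocal} shows that the mean is produced by trees with $\log R\approx n\lambda'(1)$, which are exponentially rare. Proposition \ref{pConvex}(iii) shows that merging equivalent configurations reduces the mean by an exponential factor under both models.

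\begin{table}[ht]
\caption{Ranges of the results for the two counts.}\label{tRes}
\begin{center}\small
\begin{tabular}{||l|l||c|c|c||}
\hline\hline
Count & Model & $\E_n[R^s]$ & Orders $s$ & Rates $x$ in the local law\\ \hline\hline
$c_r$ & Uniform & $\sim H(s)e^{n\lambda(s)}$ & $\mathbb{R}$ & $(0,\log k_0)$\\
$c_r$ & Yule--Harding & $\sim e^{n\lambda(s)}$ & $\mathbb{R}$ & $(0,\log k_0)$\\ \hline
$c_r^*$ & Uniform & $\sim H(s)e^{n\lambda(s)}$ & $\mathbb{R}$ & $(0,\log k_{\max})$\\
$c_r^*$ & Yule--Harding & $\sim e^{n\lambda(s)}$ & $(-1,\infty)$ & $(\lambda'(-1^+),\log k_{\max})$\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

Some questions remain. First, we have not determined the moments of order $s\le-1$ of $c_r^*$ under the Yule--Harding model. Negative powers reward a node with identical subtrees by a factor close to $2^{-s}$, and the argument in the Appendix needs this factor to be less than 2. Highly symmetric trees may dominate for very negative $s$, but we have no proof of such a transition. Second, we have not proved that $\lambda'''(0)\ne0$, which would show that the distance in Proposition \ref{pEdge} has exact order $n^{-1/2}$. Third, the exponent $1/6$ in the local law has not been optimized, and it is natural to ask whether the law persists in exponentially small windows.

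\subsection*{Appendix. Overlaps are exponentially small under the Yule--Harding model}

Throughout this appendix, $R=c_r^*$, the model is Yule--Harding, and $\sigma>-1$ is fixed. We prove the bound on $g_n(\sigma)$ required by Lemma \ref{lCrit}, using only Lemmas \ref{lElem} and \ref{lYmono} and Eq.~(\ref{eOverlap}). Two trees can have a large overlap only if their values of $X$ are comparable. We therefore show that $\log X$ is spread out under a suitable measure on trees of all sizes. Lemma \ref{lSeed} finds a small part of this measure that is spread out, and Lemma \ref{lSpread} shows that this part grows until it carries almost all the mass. Proposition \ref{pOverlap} then turns a small overlap into an exponentially small one.

Write $\rho=\rho(\sigma)$ and $B=2^{|\sigma|}$. For $r>0$, let $\nu_r(t)=w(t)X(t)^\sigma r^{|t|-1}$, a measure with total mass $Y(r)=Y(r,\sigma)$. For $|t|\ge2$,
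\begin{equation}\label{eNu}
\partial_r\nu_r(t)=\theta(t)^\sigma\,\nu_r(t_L)\,\nu_r(t_R).
\end{equation}

\begin{lemm}\label{lBlow}
For $0<r<\rho$, we have $B^{-1}\le(\rho-r)Y(r)\le B$.
\end{lemm}

\begin{proof}
Eq.~(\ref{eNu}) gives $Y'\ge Y^2/B$, and integration from $r$ to $\rho$ gives the upper bound. The truncation $Y_N$ to sizes at most $N$ satisfies $Y_N'\le BY_N^2$ on $(0,\infty)$. Thus $1/Y_N(r)\le1/Y_N(r')+B(r'-r)$ for $r'>\rho$. Let $N\to\infty$, so that $Y_N(r')\to\infty$, and then let $r'\downarrow\rho$.
\end{proof}

For a finite measure $\mu$ on trees, define its \emph{concentration} by
\[
\mathcal C(\mu)=\sup_{y\in\mathbb{R}}\sum_t\mu(t)\,e^{-|\log X(t)-y|}.
\]
Note that $\sum_t\mu(t)\beta(u,t)\le\mathcal C(\mu)$ for every tree $u$.

\begin{lemm}\label{lSeed}
For every large integer $k$, there are $r_0<\rho$ and a measure $0\leq\mu\le\nu_{r_0}$, with $\mu(\bullet)=0$ and total mass $Z_0$, such that
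\[
Y(r_0)\ge k,\qquad Z_0\ge e^{-Ck}\,Y(r_0),\qquad\mathcal C(\mu)\le CZ_0/k^2.
\]
\end{lemm}

\begin{proof}
For large $N$, put $r(N)=\rho-1/N$, so that $Y(r(N))\asymp N$. We claim that for suitable constants $\kappa_1$ and $C_1$, at least half of the mass of $\nu_{r(N)}$ lies on trees with $\kappa_1N\le\log X\le C_1N$.

For the upper limit, note that $\log X(t)\le|t|-1$ and $\sum_t\nu_r(t)(|t|-1)=rY'(r)\le\rho BY(r)^2$, and apply Markov's inequality. For the lower limit, Lemma \ref{lYmono} provides $\eta>0$ with
\[
\nu_\rho\{t:\log X(t)<\eta|t|\}\le\sum_ne^{\eta n}a_n(\sigma-1)\rho^{n-1}<\infty.
\]
All other trees with $\log X<\kappa_1N$ have size at most $N'=\kappa_1N/\eta$. For large $N$, their mass is at most $\sum_{n\le N'}a_n(\sigma)\rho^{n-1}\le CY(r(N'))\le CN'$. Taking $\kappa_1$ small proves the claim.

It follows that for some $y\in[\kappa_1N,C_1N]$, the set $\{y\le\log X\le y+1\}$ has $\nu_{r(N)}$-mass at least $\kappa$. Take $N=\Lambda^j$, where $\Lambda$ is a large constant and $j\geq1$. Denote the resulting numbers and sets by $y_j$ and $E_j$. We can ensure that $y_1\ge1$ and $y_{j+1}\ge3y_j$. Then the sets $E_j$ are disjoint, and the sums $y_i+y_j$ with $i<j$ are at mutual distance at least 1.

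Let $r_0=r(\Lambda^{k+1})$. For $i<j\le k$, let $E_{ij}=\{t:t_L\in E_i,\ t_R\in E_j\}$. Integrating Eq.~(\ref{eNu}) from $r(\Lambda^k)$ to $r_0$ gives $\nu_{r_0}(E_{ij})\ge\kappa_2\Lambda^{-k}$ for a constant $\kappa_2>0$. On $E_{ij}$, the value $\log X$ is within 3 of $y_i+y_j$. Scale the restriction of $\nu_{r_0}$ to each $E_{ij}$ down to mass exactly $\kappa_2\Lambda^{-k}$, and let $\mu$ be the sum of these measures. Then $Z_0=\binom k2\kappa_2\Lambda^{-k}$ and $\mathcal C(\mu)\le C\Lambda^{-k}$. As $Y(r_0)\asymp\Lambda^{k}$, the lemma follows.
\end{proof}

\begin{lemm}\label{lSpread}
For every $\varepsilon>0$, there is $r\in(0,\rho)$ with $\mathcal C(\nu_r)\le\varepsilon Y(r)$.
\end{lemm}

\begin{proof}
Take $k$ large, with $r_0$ and $\mu$ as in Lemma \ref{lSeed}. Put $\chi(t)=\exp[-(1+|\sigma|)|\log\theta(t)|]$. Then
\begin{equation}\label{eChi}
\chi\le\theta^\sigma,\qquad\chi\le e^{-|\log\theta|},\qquad\chi(t)\ge1-C\beta(t_L,t_R).
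\end{equation}
For $r_0\le r<\rho$, define $\mu_r$ by induction on tree size, through $\mu_{r_0}=\mu$, $\mu_r(\bullet)=0$, and
\begin{equation}\label{eMu}
\partial_r\mu_r(t)=\chi(t)\Big\{\mu_r(t_L)\,\nu_r(t_R)+[\nu_r(t_L)-\mu_r(t_L)]\,\mu_r(t_R)\Big\}.
\end{equation}
If $0\le\mu_r\le\nu_r$ on both root subtrees, then the expression in braces lies between 0 and $\nu_r(t_L)\nu_r(t_R)$. By Eqs.~(\ref{eNu}) and (\ref{eChi}) and induction, $0\le\mu_r\le\nu_r$ and $0\leq\partial_r\mu_r\le\partial_r\nu_r$. In particular, Eq.~(\ref{eMu}) can be summed over $t$. Let $Z=Z(r)$ be the mass of $\mu_r$.

We first show that $\mu_r$ remains spread out. By the second bound in Eq.~(\ref{eChi}),
\[
\chi(t)\,e^{-|\log X(t)-y|}\le e^{-|\log X(t_L)+\log X(t_R)-y|}.
\]
Thus, for every $y$, the derivative of $\sum_t\mu_r(t)e^{-|\log X(t)-y|}$ is at most $(2Y-Z)\,\mathcal C(\mu_r)$. Gronwall's inequality gives
\[
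\mathcal C(\mu_r)\le h(r),\qquad\text{where }h(r)=\mathcal C(\mu)\exp\int_{r_0}^r(2Y-Z).
\]
The third bound in Eq.~(\ref{eChi}) now yields
\begin{equation}\label{eZ}
Z'\ge(2Y-Z)(Z-Ch),
\end{equation}
and hence $(Z/h)'\ge-CY$. By Lemma \ref{lBlow}, there is $r_*\in(r_0,\rho)$ with $\int_{r_0}^{r_*}Y=k^{3/2}$. On $[r_0,r_*]$, we have $Z/h\ge\kappa k^2-Ck^{3/2}$, so $h/Z\le C/k^2$.

Next, we show that the proportion $p=Z/Y$ comes close to 1. We have
\begin{equation}\label{eConc}
\mathcal C(\nu_r)\le Y-Z+h\le(1-p+C/k^2)\,Y.
\end{equation}
Put $b=\max\{0,2^{-\sigma}-1\}$. The assumption $\sigma>-1$ says precisely that $b<1$. If $\sigma<0$, then Lemma \ref{lElem}(ii) and convexity give $\theta^\sigma\le(1-\beta/2)^\sigma\le1+b\beta$, with $\beta=\beta(t_L,t_R)$. If $\sigma\ge0$, then $\theta^\sigma\le1+C/[X(t_L)X(t_R)]$, and $\sum_t\nu_\rho(t)/X(t)<\infty$ by Lemma \ref{lYmono}. In both cases,
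\[
Y'\le Y^2+b\,Y\,\mathcal C(\nu_r)+C.
\]
Combining this bound with Eqs.~(\ref{eZ}) and (\ref{eConc}) and $Y\ge k$, we find on $[r_0,r_*]$ that
\[
\frac{(\log p)'}{Y}\ge(2-p)-1-b(1-p)-\frac C{k^2}=(1-b)(1-p)-\frac C{k^2}.
\]
If $1-p\ge\varepsilon/2$ throughout $[r_0,r_*]$, then for large $k$, the function $\log p$ increases by at least $(1-b)\varepsilon k^{3/2}/4$. This is impossible, because $\log p(r_0)\ge-Ck$ and $p\le1$. Hence $1-p<\varepsilon/2$ at some point, and Eq.~(\ref{eConc}) proves the lemma.
\end{proof}

\begin{prop}\label{pOverlap}
Under the Yule--Harding model, for each $\sigma>-1$ there is $r>\rho(\sigma)$ such that $g_n(\sigma)=O(r^{-n})$.
\end{prop}

\begin{proof}
For $r>0$, let
\[
F_N(r)=\sup_u\sum_{|t|\le N}\nu_r(t)\,\alpha(u,t).
\]
This function is continuous, and taking $u=t=\bullet$ shows that $F_N\ge1$. By Lemma \ref{lYmono}, we can fix $r_2$ with $\rho<r_2<\rho(\sigma-\frac12)$. For $r\le r_2$, Eqs.~(\ref{eOverlap}) and (\ref{eNu}) show that each sum in the supremum has derivative at most
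\[
Y'(r_2,\sigma-\tfrac12)+4BF_N(r)^2\le C_0F_N(r)^2,
\]
where $C_0$ depends on neither $u$ nor $N$. Hence, for $r_1\le r\le r_2$,
\begin{equation}\label{eF}
F_N(r)\le F_N(r_1)+C_0\int_{r_1}^rF_N^2.
\end{equation}

Choose $\varepsilon$ with $4C_0B\sqrt\varepsilon<1$, and let $r_1<\rho$ be given by Lemma \ref{lSpread}. As $\alpha\le\sqrt\beta$, the Cauchy--Schwarz inequality and Lemma \ref{lBlow} give
\[
F_N(r_1)\le\sqrt{Y(r_1)\,\mathcal C(\nu_{r_1})}\le M,\qquad\text{where }M=\frac{B\sqrt\varepsilon}{\rho-r_1}.
\]
By Eq.~(\ref{eF}) and continuity, $F_N\le2M$ up to the point $r=\min\{r_2,\ r_1+1/(4C_0M)\}$. The choice of $\varepsilon$ ensures that $r>\rho$. As $N$ is arbitrary, $g_n(\sigma)\,r^{n-1}\le2M$ for all $n$.
\end{proof}

\end{document}
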